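# A short counting proof of the variational principle for metric mean dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velozo and Velozo expressed the metric mean dimension of a continuous map in terms of Katok's covering entropy of its invariant measures. We give a one-page proof, made of one compactness argument and one pigeonhole count. It uses no partitions, no Shannon entropy and no ergodic theorem. It covers non-invertible maps and infinite mean dimension, and it works for each fixed value of Katok's parameter δ. A short supplement makes the measure ergodic.

## 1. The theorem and its known proofs

Let $(X,d)$ be a nonempty compact metric space and let $T:X\to X$ be continuous. Write $\mathcal M$ for the Borel probability measures on $X$ with the weak\* topology, and $\mathcal M_T$ for the invariant ones. Put
$$d_n(x,y)=\max_{0\le t<n}d(T^tx,T^ty).$$

Let $s(n,\varepsilon)$ be the largest size of an $(n,\varepsilon)$-separated set, that is, a set whose distinct points are at $d_n$-distance at least $\varepsilon$. For $\mu\in\mathcal M_T$ and $0<\delta<1$, let $N_\mu(n,\varepsilon,\delta)$ be the least number of open $d_n$-balls of radius $\varepsilon$ whose union has measure greater than $1-\delta$. Set
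$$S(\varepsilon)=\limsup_{n\to\infty}\frac1n\log s(n,\varepsilon),\qquad h_\mu(\varepsilon,T,\delta)=\limsup_{n\to\infty}\frac1n\log N_\mu(n,\varepsilon,\delta).$$
The second quantity is due to Katok [K]. The upper metric mean dimension of Lindenstrauss and Weiss [LW] is
$$\overline{\operatorname{mdim}}(X,d,T)=\limsup_{\varepsilon\to0}\frac{S(\varepsilon)}{|\log\varepsilon|}\in[0,\infty].$$

**Theorem 1** (Velozo–Velozo [VV, Theorem 2]).
$$\overline{\operatorname{mdim}}(X,d,T)=\lim_{\delta\to0}\,\limsup_{\varepsilon\to0}\frac{\sup_{\mu\in\mathcal M_T}h_\mu(\varepsilon,T,\delta)}{|\log\varepsilon|}.$$

Using closed balls or strict separation changes the scale by at most a factor of 2, so it affects neither side.

### Known proofs

Theorem 1 is an analogue of the rate distortion variational principle of Lindenstrauss and Tsukamoto [LT]. I know of two proofs.

*The original argument* [VV, Lemma 1] takes a limit of orbit averages of uniform measures on separated sets. It then selects a good intermediate time and applies the pigeonhole principle again, to reach
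$$h_\mu(\varepsilon,T,\delta)\ge S(2\varepsilon)-3\delta S(\varepsilon).$$
In the July 2017 text, two points need further argument. First, a set of large measure is chosen to be optimal for one length $n$, but is then used at lengths beyond a threshold that depends on that set. Second, the error term $3\delta S(\varepsilon)$ is not controlled when the mean dimension is infinite.

*Shi's proof* [S1, Theorem 4.2], written for homeomorphisms, gives more. For each fixed $\delta$ it shows that
$$S(12\varepsilon)\le\sup_{\mu\text{ ergodic}}h_\mu(\varepsilon,T,\delta)\le S(\varepsilon/4).$$
The deduction is short, but it rests on two substantial theorems:

- the local variational principle for open covers [BGH, R, GW], which Gutman and Śpiewak [GS] had applied to metric mean dimension;
- Shapira's theorem [Sh] identifying two notions of measure-theoretic entropy of a cover, whose proof uses Rokhlin towers and the Shannon–McMillan–Breiman theorem.

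The later papers [YCZ, CP, S2] use the same tools or quote the resulting principle.

### What is new

The contribution of this note is a direct, elementary proof of the following statement at a fixed scale.

**Theorem 2.** *For every $\varepsilon>0$ there is $\mu\in\mathcal M_T$ such that, for all $\delta\in(0,1)$,*
$$\liminf_{n\to\infty}\frac1n\log N_\mu(n,\varepsilon,\delta)\ \ge\ S(2\varepsilon).$$

Section 2 contains the whole proof of Theorems 1 and 2. It uses only three textbook facts:

- $\mathcal M$ is compact.
- If $U\subset X$ is open, then $\{\nu:\nu(U)>p\}$ is open in $\mathcal M$.
- If $(a_n)$ is nonnegative and subadditive, then $a_n/n$ converges to a finite limit.

Section 3 is not needed for Theorem 1. It shows that $\mu$ can be taken ergodic, which recovers Shi's strengthening, and that the constant 2 is optimal. It also derives the Blanchard–Glasner–Host inequality for open covers, which is an input to Shi's proof.

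The ingredients have a history. Sorting orbits by their empirical measures goes back to Bowen [B] and Pfister–Sullivan [PS]. Locating full growth at one point by compactness is a familiar device; see [YZ] for points of $X$ and [WY] for empirical measures. Splitting time into residue classes is as in Misiurewicz [M]. The point here is that these ideas can be applied directly to a submultiplicative covering number. The same growth rate then appears on both sides of the final inequality, and $\delta$ cancels.

## 2. The proof

Fix $\varepsilon>0$. Call a set *$n$-small* if any two of its points are at $d_n$-distance less than $2\varepsilon$. Let $C_n(A)$ be the least number of $n$-small sets needed to cover $A\subset X$. Put $c_n=C_n(X)$. We take $d_0=0$, so that $c_0=1$.

The number $C_n(A)$ is finite, nondecreasing in $n$ and in $A$, and subadditive under unions. If $A'$ is $m$-small and $B'$ is $n$-small, then $A'\cap T^{-m}B'$ is $(m+n)$-small. Hence
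$$C_{m+n}(A\cap T^{-m}B)\le C_m(A)\,C_n(B).\tag{1}$$
In particular $c_{m+n}\le c_mc_n$, so the limit
$$h=\lim_{n\to\infty}\frac1n\log c_n\in[0,\infty)$$
exists. An $n$-small set contains at most one point of an $(n,2\varepsilon)$-separated set, so $h\ge S(2\varepsilon)$.

Let $\sigma_{L,x}(A)=\frac1L\#\{0\le t<L:T^tx\in A\}$ be the empirical measure of an orbit segment. For $V\subset\mathcal M$ define
$$g(V)=\limsup_{L\to\infty}\frac1L\log C_L\big(\{x:\sigma_{L,x}\in V\}\big),$$
with $\log0=-\infty$.

**Lemma 3 (compactness).** *There is $\mu\in\mathcal M_T$ such that $g(V)=h$ for every open set $V\ni\mu$.*

*Proof.* We have $g(\mathcal M)=h$ and $g(V\cup V')=\max\{g(V),g(V')\}$. So finitely many sets with $g<h$ cannot cover $\mathcal M$. By compactness, the open sets with $g<h$ do not cover $\mathcal M$. Take $\mu$ outside all of them.

For continuous $f$ and $\eta>0$, consider the open set $\{\nu:|\int(f\circ T-f)\,d\nu|>\eta\}$. By telescoping, it contains no $\sigma_{L,x}$ with $L>2\|f\|_\infty/\eta$. It therefore has $g=-\infty$ and does not contain $\mu$. Thus $\mu$ is invariant. ∎

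**Lemma 4 (counting).** *Let $U\subset X$ be nonempty and open, let $0<p<1$, and put $V=\{\nu:\nu(U)>p\}$. Then for every $n\ge1$,*
$$n\,g(V)\le\log2+p\log C_n(U)+(1-p)\log c_n.$$

*Proof.* Put $u=C_n(U)\le c_n$. Given $L$, let $k=\lceil L/n\rceil$. If $\sigma_{L,x}\in V$, then $x$ visits $U$ more than $pL$ times before time $L$. Some residue class modulo $n$ contains more than $pL/n$ of these times. So $x$ lies in one of the at most $n2^k$ sets
$$A_{r,J}=\bigcap_{j\in J}T^{-(r+jn)}U,\qquad 0\le r<n,\quad J\subset\{0,\dots,k-1\},\quad |J|>pL/n.$$

Cut the time interval $[0,r+kn)$ into one block of length $r$ followed by $k$ blocks of length $n$. Apply (1) repeatedly, using $U$ on the blocks indexed by $J$ and $X$ on the others. Since $L\le r+kn$, this gives
$$C_L(A_{r,J})\le c_r\,u^{|J|}\,c_n^{\,k-|J|}\le c_n^{\,k+1}(u/c_n)^{pL/n}.$$
Therefore
$$C_L\big(\{x:\sigma_{L,x}\in V\}\big)\le n\,2^k\,c_n^{\,k+1}(u/c_n)^{pL/n}.$$
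Take logarithms, divide by $L$, and let $L\to\infty$, noting that $k/L\to1/n$. ∎

**Proof of Theorem 2.** Take $\mu$ from Lemma 3. Given $n$ and $\delta$, let $U$ be a union of $N_\mu(n,\varepsilon,\delta)$ open $d_n$-balls of radius $\varepsilon$ with $\mu(U)>1-\delta$. These balls are $n$-small, so $C_n(U)\le N_\mu(n,\varepsilon,\delta)$.

The set $V=\{\nu:\nu(U)>1-\delta\}$ is open and contains $\mu$, so $g(V)=h$. Lemma 4 now gives
$$nh\le\log2+(1-\delta)\log N_\mu(n,\varepsilon,\delta)+\delta\log c_n.$$
Dividing by $n$ and letting $n\to\infty$, we get
$$h\le(1-\delta)\liminf_{n\to\infty}\frac1n\log N_\mu(n,\varepsilon,\delta)+\delta h.$$
Since $h$ is finite, the lower limit is at least $h\ge S(2\varepsilon)$. ∎

**Proof of Theorem 1.** The open $d_n$-balls of radius $\varepsilon$ around a maximal $(n,\varepsilon)$-separated set cover $X$. So $N_\mu(n,\varepsilon,\delta)\le s(n,\varepsilon)$ for every $\mu$. Together with Theorem 2, this gives
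$$S(2\varepsilon)\le\sup_{\mu\in\mathcal M_T}h_\mu(\varepsilon,T,\delta)\le S(\varepsilon)\qquad(\varepsilon>0,\ 0<\delta<1).\tag{2}$$
Divide by $|\log\varepsilon|$ and let $\varepsilon\to0$. Since $|\log2\varepsilon|/|\log\varepsilon|\to1$, both outer terms have upper limit $\overline{\operatorname{mdim}}(X,d,T)$, whether it is finite or infinite. Hence so does the middle term, for every $\delta$. ∎

Taking lower limits instead gives the same formula for the lower metric mean dimension, again with no finiteness assumption.

## 3. Complements

### Ergodic measures

**Proposition 5.** *The measure in Theorem 2 can be chosen ergodic. Consequently, the suprema in (2) and in Theorem 1 may be restricted to ergodic measures.*

*Proof.* Let $K$ be the set of $\mu\in\mathcal M_T$ such that, for all open $U$, all $p\in(0,1)$ and all $n\ge1$,
$$\mu(U)>p\quad\Longrightarrow\quad nh\le\log2+p\log C_n(U)+(1-p)\log c_n.\tag{3}$$
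Lemmas 3 and 4 show that $K$ is nonempty. The proof of Theorem 2 used only (3), so it applies to every $\mu\in K$. The same limit computation, together with $C_n(U_n)\le c_n$, shows that for $\mu\in K$ and open sets $U_n$,
$$\inf_n\mu(U_n)>0\quad\Longrightarrow\quad\frac1n\log C_n(U_n)\to h.\tag{4}$$

The set $K$ is cut out of $\mathcal M_T$ by closed convex conditions $\mu(U)\le p$, one for each triple $(U,p,n)$ for which the conclusion of (3) fails. So $K$ is compact and convex. By the Krein–Milman theorem it has an extreme point $\mu$.

Suppose that $A$ is a Borel set with $T^{-1}A=A$ and $0<\mu(A)<1$. We claim that the invariant measure $\nu=\mu(\,\cdot\mid A)$ lies in $K$. Let $U$ be open with $\nu(U)>p$. The sets $G_L=\{x:\sigma_{L,x}(U)>p\}$ are open, and invariance gives
$$\nu(U)=\int\sigma_{L,x}(U)\,d\nu(x)\le p+\nu(G_L).$$
Thus $\mu(G_L)\ge\mu(A)(\nu(U)-p)>0$ for all $L$. By (4), $\frac1L\log C_L(G_L)\to h$. Lemma 4 then gives the conclusion of (3) for every $n$, which proves the claim.

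Likewise $\mu(\,\cdot\mid X\setminus A)\in K$. So $\mu$ is a proper convex combination of two distinct members of $K$, a contradiction. Hence $\mu$ is ergodic. ∎

### The constant 2 is optimal

Let $T$ be the one-sided shift on the alphabet $\{-1,0,1\}$, with the metric $d(x,y)=\sup_{i\ge0}2^{-i}|x_i-y_i|$. Words of length $n$ in the letters $\pm1$ give $2^n$ points that are $(n,2)$-separated, so $S(2)\ge\log2$.

Every point is at $d_n$-distance at most 1 from the zero sequence. So $h_\mu(\varepsilon,T,\delta)=0$ for all $\mu$ whenever $\varepsilon>1$. Taking $\varepsilon=2/\theta$ shows that $S(2\varepsilon)$ cannot be replaced in (2) by $S(\theta\varepsilon)$ for any $0<\theta<2$.

### Open covers

For a finite cover or partition $\mathcal U$, write $\mathcal U^n=\bigvee_{t=0}^{n-1}T^{-t}\mathcal U$ and $\mathcal U^0=\{X\}$.

**Corollary 6** (Blanchard–Glasner–Host [BGH]). *For each finite open cover $\mathcal U$ there is $\mu\in\mathcal M_T$ such that $h_\mu(T,P)\ge h_{\rm top}(T,\mathcal U)$ for every finite Borel partition $P$ refining $\mathcal U$.*

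*Proof.* Redefine $C_n(A)$ as the least number of members of $\mathcal U^n$ needed to cover $A$. Finiteness, monotonicity, subadditivity and (1) still hold, and now $h=h_{\rm top}(T,\mathcal U)$. Lemmas 3 and 4 used nothing else about $C_n$, so some $\mu\in\mathcal M_T$ satisfies (3).

We may assume $h>0$. Fix $0<a<h$. At most $e^{an}$ atoms of $P^n$ have measure at least $e^{-an}$. They are contained in an open set $U_n$ that is a union of at most $e^{an}$ members of $\mathcal U^n$. If $\mu(U_n)>p>0$ for infinitely many $n$, then (3) would give $h\le pa+(1-p)h<h$. Hence $\mu(U_n)\to0$.

The remaining atoms give $H_\mu(P^n)\ge(1-\mu(U_n))\,an$, so $h_\mu(T,P)\ge a$. Let $a\uparrow h$. ∎

Taking the supremum over $\mathcal U$ gives the inequality $\sup_\mu h_\mu(T)\ge h_{\rm top}(T)$ of the classical variational principle.

## References

[B] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973), 125–136.

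[BGH] F. Blanchard, E. Glasner, B. Host, *A variation on the variational principle and applications to entropy pairs*, Ergodic Theory Dynam. Systems 17 (1997), 29–43.

[CP] M. Carvalho, G. Pessil, *On quantization and the classical variational principle for the metric mean dimension*, arXiv:2603.17091.

[GS] Y. Gutman, A. Śpiewak, *Around the variational principle for metric mean dimension*, arXiv:2010.14772.

[GW] E. Glasner, B. Weiss, *On the interplay between measurable and topological dynamics*, Handbook of Dynamical Systems, Vol. 1B, Elsevier, 2006; arXiv:math/0408328.

[K] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980), 137–173.

[LT] E. Lindenstrauss, M. Tsukamoto, *From rate distortion theory to metric mean dimension: variational principle*, IEEE Trans. Inform. Theory 64 (2018), 3590–3609.

[LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000), 1–24.

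[M] M. Misiurewicz, *A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space*, Astérisque 40 (1976), 147–157.

[PS] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007), 929–956.

[R] P.-P. Romagnoli, *A local variational principle for the topological entropy*, Ergodic Theory Dynam. Systems 23 (2003), 1601–1610.

[S1] R. Shi, *On variational principles for metric mean dimension*, arXiv:2101.02610.

[S2] R. Shi, *A variational principle for metric mean dimension via lower Brin–Katok local entropy*, arXiv:2605.31407.

[Sh] U. Shapira, *Measure theoretical entropy of covers*, Israel J. Math. 158 (2007), 225–247; arXiv:0810.4300.

[VV] A. Velozo, R. Velozo, *Rate distortion theory, metric mean dimension and measure theoretic entropy*, arXiv:1707.05762.

[WY] T. Wang, Y. Yang, *Empirical variational principles for preimage entropies*, arXiv:2609.00655.

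[YCZ] R. Yang, E. Chen, X. Zhou, *Measure-theoretic metric mean dimension*, arXiv:2203.12251.

[YZ] X. Ye, G. Zhang, *Entropy points and applications*, Trans. Amer. Math. Soc. 359 (2007), 6167–6186.
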